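# Sparse oracle inequalities without an upper eigenvalue condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=X\beta+\epsilon$, where $\beta\in\mathbb R^p$ is $s$-sparse, the columns of $X$ have length $\sqrt n$, and $\epsilon\sim N(0,\sigma^2I_n)$. Put $\lambda=\sqrt{2\log p/n}$ and let $s_0$ be the essential sparsity of $\beta$. Zhou showed that the Thresholded Lasso selects fewer than $2s_0$ variables and has squared loss $O(s_0\lambda^2\sigma^2)$, under a restricted eigenvalue condition and two-sided sparse eigenvalue conditions. We show that identifiability is enough. Whenever $\Lambda_{\min}(2s)>0$, there is an estimator that selects at most $s_0$ variables and has squared loss at most $C\sum_j\min(\beta_j^2,\lambda^2\sigma^2)/\Lambda_{\min}(2s)$. The dependence on $\Lambda_{\min}(2s)$ is optimal. This estimator takes exponential time, so we also determine the price of efficiency. If the restricted eigenvalue and $\Lambda_{\min}(m)$, $m\ge s$, are bounded below, a debiased and thresholded Lasso selects at most $s_0$ variables and loses only the factor $1\vee\min\{\Lambda_{\max}(s),\sqrt{s/s_0},ss_0/m\}$. Under the bipartite planted clique conjecture, no polynomial-time estimator improves this factor by more than $O(\log^2s)$.

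## 1 Introduction

We study the linear model
$$Y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),\tag{1}$$
with a fixed $n\times p$ design whose columns have $\ell_2$ norm $\sqrt n$. We assume that $p\ge3$ and that $\sigma$ is known. The vector $\beta$ has at most $s$ nonzero entries, many of which may lie far below the noise level. Its support $S$ then cannot be recovered. One can still ask for a small model on which $\beta$ is estimated almost as well as if its significant coordinates were known.

Candès and Tao [8] obtained such a loss bound for the Dantzig selector under a uniform uncertainty principle. Zhou [23] obtained it for the Thresholded Lasso, with control of the model size, under weaker conditions. Both results require that $X$ does not stretch sparse vectors much. Already for equicorrelated covariates, however, the upper sparse eigenvalue is of order $s$. No such requirement appears in the bound of order $s\lambda^2\sigma^2$ of Bickel, Ritov and Tsybakov [2], as Zhou points out. We ask whether it is needed for the oracle inequality.

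**Contributions.** The answer is that the upper eigenvalue is irrelevant statistically but matters computationally.

1. Theorem 2.1 proves the sparse oracle inequalities under the sole condition $\Lambda_{\min}(2s)>0$, which is necessary for identifiability. The constant is $O(1/\Lambda_{\min}(2s))$, the model has at most $s_0$ variables, and a variant replaces $\log p$ by the minimax logarithm. Proposition 4.1 shows that the constant has the optimal order.
2. Theorem 2.2 gives a polynomial-time thresholding procedure. Up to absolute constants its guarantee contains the main theorem of [23], and it can be better by a power of $s$. Proposition 4.2 shows that the Thresholded Lasso itself does not have this guarantee.
3. Theorem 4.3 shows that the gap between the first two results cannot be closed in polynomial time, assuming the bipartite planted clique conjecture. No other result in the paper relies on a conjecture.

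**Notation and definitions.** Write
$$\Phi=X/\sqrt n,\qquad y=Y/\sqrt n,\qquad \xi=\epsilon/\sqrt n,\qquad \tau=\sigma/\sqrt n .$$
Thus $y=\Phi\beta+\xi$, the columns $\Phi_j$ are unit vectors, and $\xi\sim N(0,\tau^2I_n)$. For $A\subset[p]$, $v_A$ is the restriction of $v$ to $A$, extended by zero when convenient, and $1_A$ is the indicator vector. We obtain $\beta_{>k}$ from $\beta$ by setting its $k$ largest entries in magnitude to zero.

The sparse eigenvalues $\Lambda_{\min}(m)$ and $\Lambda_{\max}(m)$ are the extreme values of $\|\Phi v\|_2^2$ over $m$-sparse unit vectors. Note that $\Lambda_{\min}(m)\le1\le\Lambda_{\max}(m)\le m$. The restricted eigenvalue constant $K(k,4)\ge1$ is the least $K$ such that
$$\|v_J\|_2\le K\|\Phi v\|_2\quad\text{whenever } |J|\le k\text{ and }\|v_{J^c}\|_1\le4\|v_J\|_1 .$$
The letter $C$ denotes absolute constants.

### 1.1 Sparse oracle inequalities

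With $\lambda=\sqrt{2\log p/n}$, define
$$R(\beta)=\sum_{j=1}^p\min(\beta_j^2,\lambda^2\sigma^2)=\min_{0\le k\le s}\big\{\|\beta_{>k}\|_2^2+k\lambda^2\sigma^2\big\}.$$
This is within a factor $2\log p$ of the ideal risk $\sum_j\min(\beta_j^2,\sigma^2/n)$ of [10, 8]. The essential sparsity is $s_0=\lceil R(\beta)/(\lambda^2\sigma^2)\rceil\le s$.

Let $T_0$ index the $s_0$ largest entries of $\beta$. At most $s_0$ entries have magnitude $\lambda\sigma$ or more, so
$$\|\beta_{T_0^c}\|_\infty\le\lambda\sigma,\qquad \|\beta_{T_0^c}\|_2\le\lambda\sigma\sqrt{s_0},\qquad \|\beta_{T_0^c}\|_1\le\lambda\sigma\sqrt{ss_0}.\tag{2}$$

The Thresholded Lasso runs the Lasso with a penalty $\lambda_n\ge2\sqrt{1+a}\,\lambda\sigma$, keeps the set $I$ of large coefficients, and refits by least squares. Theorem 2.1 of [23] assumes that $K(s_0,4)<\infty$ and $0<\Lambda_{\min}(2s)\le\Lambda_{\max}(2s)<\infty$. It states that, with probability at least $1-(\sqrt{\pi\log p}\,p^a)^{-1}$,
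$$|I|<2s_0,\qquad |I\cup S|\le s+s_0,\qquad \|\hat\beta-\beta\|_2^2\le D_4^2\,s_0\lambda^2\sigma^2 .$$
The value given there for $D_4^2$ is at least of order
$$(1+a)K^4(s_0,4)\Big(1+\frac{(\Lambda_{\max}(2s)-\Lambda_{\min}(2s))^2}{\Lambda_{\min}^2(2s_0)}\Big).\tag{3}$$

**Organization of the paper.** Section 2 defines the two estimators, states their guarantees and reviews earlier work. Section 3 explains the argument and states the key lemmas. Section 4 contains the lower bounds. All proofs are in Section 5, and Section 6 concludes.

## 2 The estimators

Fix $1\le s\le p/2$, $0<\kappa\le\Lambda_{\min}(2s)$ and $a\ge0$. Let $\varphi$ be one of the penalties
$$\varphi_1(k)=2k\log p,\qquad \varphi_2(k)=k\log(ep/k),\qquad\text{with }\varphi(0)=0.$$
Both are increasing and subadditive on $[0,p]$, and $\varphi_1\ge\varphi_2$ at integers. Put $\nu(k)=\tau\sqrt{2(4+a)\varphi(k)}$.

- **Step 1 (contrasts).** For each nonempty $A\subset[p]$ with $|A|\le2s$, take a $1/2$-net $N_A$ of the unit sphere of $\mathbb R^A$ with $|N_A|\le5^{|A|}$. For each $w\in N_A$ choose $z=z_{A,w}\in\mathbb R^n$ such that
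$$(\Phi^Tz)_A=\sqrt\kappa\,w,\qquad \|z\|_2^2+(2s-|A|)\,\|(\Phi^Tz)_{A^c}\|_\infty^2\le1 .\tag{4}$$
These vectors exist by Lemma 3.2 and do not depend on $Y$.

- **Step 2 (lack of fit).** For $|J|\le s$ and $b$ supported in $J$, set
$$\Delta(J,b)=\max_{A,w}\big(\langle z_{A,w},y-\Phi b\rangle-\nu(|A|)\big)_+ .$$
The maximum is over nonempty $A\supset J$ with $|A|\le|J|+s$ and over $w\in N_A$.

- **Step 3 (selection and refitting).** Let $(I,\hat\beta)$ minimize $\max\{\Delta(J,b),\,2\tau\sqrt{\varphi(|J|)}\}$ over all such pairs $(J,b)$. For fixed $J$ this is a linear program, so the minimum is attained.

**Theorem 2.1 (Ideal model selection under identifiability).** *Let $C_a=160(4+a)$. The following statements hold with probability at least $1-p^{-1-a}$.*

*(a) If $\beta$ is $s$-sparse and $\varphi=\varphi_1$, then*
$$|I|\le s_0,\qquad |I\cup S|\le s+s_0,\qquad \|\hat\beta-\beta\|_2^2\le\frac{C_a}{\kappa}\sum_{j=1}^p\min(\beta_j^2,\lambda^2\sigma^2).$$

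*(b) If $\beta$ is $s$-sparse, then for either penalty*
$$\max\Big\{\tau^2\varphi(|I|),\ \frac{\kappa}{C_a}\|\hat\beta-\beta\|_2^2\Big\}\le\min_{0\le k\le s}\big\{\|\beta_{>k}\|_2^2+\tau^2\varphi(k)\big\}.$$

*(c) If $\beta\in\mathbb R^p$ is arbitrary, then for every $0\le k\le s$*
$$\|\hat\beta-\beta\|_2\le\|\beta_{>k}\|_2+\frac{4(1+\sqrt{4+a})}{\sqrt\kappa}\max\big\{B_k,\,2\tau\sqrt{\varphi(k)}\big\},$$
*where, with the convention $0/0=0$,*
$$B_k=\min\Big\{\|\beta_{>k}\|_2+\frac{\|\beta_{>k}\|_1}{\sqrt{s-k}},\ \|\Phi\beta_{>k}\|_2\Big\}.$$

### 2.1 A polynomial-time thresholding rule

The second procedure takes as inputs $s$, an integer $2\le m\le p$, and numbers
$$0<\kappa\le\Lambda_{\min}(m),\qquad K\ge K(s_0,4),\qquad \Lambda\ge\Lambda_{\max}(s).$$
The choice $\Lambda=s$ is always allowed, so the last inequality is not an assumption. Put $\lambda_n=2\sqrt{1+a}\,\lambda\sigma$ and $\Gamma_k=\min\{\Lambda k,\sqrt{sk}\}$. Define the nondecreasing sequences
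$$r(k)^2=200\lambda_n^2\Big(K^4k+\frac{\Gamma_k+\Gamma_k^2/m}{\kappa}\Big),\qquad t(k)=\frac{\lambda_n}{\sqrt\kappa}\Big(1+30K^2\sqrt{\frac{sk}{m}}\Big).$$

- **Step 1 (Lasso).** Let $\beta_{\rm init}$ minimize $\frac12\|y-\Phi b\|_2^2+\lambda_n\|b\|_1$.

- **Step 2 (debiasing).** For each $j$, let $z_j$ minimize $\|z\|_2$ subject to $\langle z,\Phi_j\rangle=\sqrt\kappa$ and $|\langle z,\Phi_l\rangle|\le(m-1)^{-1/2}$ for all $l\ne j$. Set
$$\tilde\beta_j=\beta_{{\rm init},j}+\kappa^{-1/2}\langle z_j,y-\Phi\beta_{\rm init}\rangle .$$

- **Step 3 (thresholding).** Find the least $k\in\{0,\dots,s\}$ for which some $k$-sparse $b$ satisfies
$$\|b-\beta_{\rm init}\|_2\le r(k),\qquad \|b-\tilde\beta\|_\infty\le t(k).$$
Return $\hat\beta=b$ and $I=\operatorname{supp}(b)$. If there is no such $k$, return zero.

Step 3 reduces to sorting $p$ scores for each $k$; see Section 5.4.

**Theorem 2.2 (Model selection in polynomial time).** *Let $\beta\neq0$ be $s$-sparse and put $g=\min\{\Lambda,\sqrt{s/s_0}\}$. With probability at least $1-2(\sqrt{\pi\log p}\,p^a)^{-1}$, we have $|I|\le s_0$ and*
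$$\|\hat\beta-\beta\|_2^2\le C(1+a)\min\Big\{K^4+\frac{g+g^2s_0/m}{\kappa},\ \frac{1+K^4ss_0/m}{\kappa}\Big\}\,s_0\lambda^2\sigma^2 .\tag{5}$$
*In particular, if $m\ge s$, then*
$$\|\hat\beta-\beta\|_2^2\le\frac{C(1+a)K^4}{\kappa}\,G(s_0)\,s_0\lambda^2\sigma^2,\quad\text{where}\quad G(k)=1\vee\min\Big\{\Lambda,\sqrt{\frac sk},\frac{sk}{m}\Big\}.\tag{6}$$

### 2.2 Discussions

If $\Lambda_{\min}(2s)=0$, two distinct $s$-sparse vectors give the same law to $Y$. The hypothesis of Theorem 2.1 is therefore the weakest under which all $s$-sparse vectors can be estimated. With $\varphi=\varphi_2$, the loss at a $k$-sparse vector is $O(\sigma^2k\log(ep/k)/(\kappa n))$, simultaneously for all $k\le s$. For well-conditioned designs this is the minimax rate [1].

Theorem 2.2 recovers the guarantee of [23] up to absolute constants. Take $m=2s_0$, $\kappa=\Lambda_{\min}(2s_0)$, $K=K(s_0,4)$ and $\Lambda=\Lambda_{\max}(s)$. The minimum in (5) is then at most $K^4+2\Lambda^2/\kappa$. If $\Lambda\ge2$ or $\kappa\le1/2$, then $\Lambda_{\max}(2s)-\Lambda_{\min}(2s)\ge\Lambda/4$. In the remaining case $\Lambda^2/\kappa\le8$. In both cases the constant in (5) is at most a constant multiple of (3).

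The gain comes from larger $m$. Suppose that $K$ and $1/\Lambda_{\min}(2s)$ are bounded. The expression (3) can be of order $s^2$, whereas (6) with $m=2s$ loses at most a factor of order $s^{1/3}$. If $\Lambda_{\min}(m)$ is bounded below for some $m\ge ss_0$, then (6) loses only a constant, however large $\Lambda_{\max}(s)$ is.

### 2.3 Background and related work

The closest earlier result is [23]; see also [12] for thresholded and adaptive versions of the Lasso. Bellec, Lecué and Tsybakov [1] obtained the logarithm $\log(ep/s)$ for the Lasso and Slope without an upper eigenvalue condition. Zhang and Zhang [20] treated weak signals through capped-$\ell_1$ sparsity. In such bounds the small coefficients enter through $\|\Phi\beta_{>k}\|_2$ or $\|\beta_{>k}\|_1$. An ideal-risk bound needs $\|\beta_{>k}\|_2$ instead. We are not aware of an earlier bound of that kind under a lower eigenvalue condition alone.

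Several of our tools are borrowed.

- Lemma 3.1 is Maurey's sampling argument, in the form of Oliveira's transfer principle [18], with a set of coordinates exempted from sampling.
- Obtaining contrasts by duality is an idea of Juditsky and Nemirovski [14], who use one contrast per coordinate.
- Building estimators from families of tests follows Birgé [3], and $\varphi_2$ is the penalty of Birgé and Massart [4].
- The debiasing step is due to Zhang and Zhang [21] and Javanmard and Montanari [13]. The former also threshold the debiased estimator. Our choice of $k$ is in the spirit of Lepski's method [16].

Computational gaps for prediction with exactly sparse vectors and ill-conditioned designs were found in [22, 15, 7]. Xie and Huang [19] give evidence of a barrier for testing linear functionals when the design covariance has bounded spectrum. Our lower bound concerns the $\ell_2$ loss for designs whose restricted eigenvalue is bounded below. There the Lasso attains the rate $s\lambda^2\sigma^2$, and the difficulty is caused by the weak coefficients. The reduction uses the Gaussianization, cloning and random rotation devices of [17, 11, 6], and the hardness assumption of Brennan and Bresler [5].

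## 3 Proof sketch for the main result

Let $u=\beta_{T_0^c}$. A least squares analysis treats $\Phi u$ as an unstructured perturbation and pays $\|\Phi u\|_2$. This can greatly exceed $\|u\|_2$, and it is how the upper eigenvalue enters. We instead measure the residual only through contrasts that are nearly orthogonal to every column outside a candidate set. The lower eigenvalue alone guarantees that they exist.

**Lemma 3.1.** *Let $0<\kappa\le\Lambda_{\min}(m)$, $A\subset[p]$ and $d=m-|A|\ge1$. For all $v\in\mathbb R^p$,*
$$\kappa\|v\|_2^2\le\|\Phi v\|_2^2+\|v_{A^c}\|_1^2/d .$$

**Lemma 3.2.** *Let $0<\kappa\le\Lambda_{\min}(m)$ and $1\le|A|\le m$. For every unit vector $w\in\mathbb R^A$ there is $z\in\mathbb R^n$ with*
$$(\Phi^Tz)_A=\sqrt\kappa\,w,\qquad \|z\|_2^2+(m-|A|)\|(\Phi^Tz)_{A^c}\|_\infty^2\le1 .$$

Suppose that $A\supset T_0$ and $|A|\le s_0+s$. A contrast satisfying (4) has correlation at most $(s-s_0)^{-1/2}$ with each column outside $A$. Since $u$ has at most $s-s_0$ nonzero entries, it contributes at most $2\|u\|_2$ to that contrast.

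The noise is also under control. There are only $e^{O(\varphi(k))}$ contrasts attached to sets of size $k$, so the noise is governed by the size of the candidate model and not by $s$. Theorem 2.1 follows from these two facts.

For Theorem 2.2 we need the following bounds for the Lasso.

**Lemma 3.3.** *In the setting of Theorem 2.2, suppose that $\|\Phi^T\xi\|_\infty\le\lambda_n/2$. Then*
$$\|\beta_{\rm init}-\beta_{T_0}\|_2\le r(s_0),\qquad \|\beta_{\rm init}-\beta\|_1\le20K^2\lambda_n\sqrt{ss_0}.$$

## 4 On $\ell_2$-loss optimality

### 4.1 The lower eigenvalue

One might hope to improve Theorem 2.1 to a bound $C\sum_j\min(\beta_j^2,\lambda^2\sigma^2/\kappa)$, in which poor conditioning only raises the effective noise level. This is false, and the factor $1/\kappa$ in Theorem 2.1(a) is optimal.

**Proposition 4.1.** *Let $0<\kappa\le1/11$, $s\ge2\kappa^{-1}\log p$ and $n=p\ge20s^2+1$. There is a design with $\Lambda_{\min}(2s)\ge\kappa$ such that every estimator, for some $s$-sparse $\beta$, satisfies with probability at least $0.4$*
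$$\|\hat\beta-\beta\|_2^2\ge\frac1{44\kappa}\sum_j\min(\beta_j^2,\lambda^2\sigma^2/\kappa)\ge\frac{R(\beta)}{44\kappa}.$$

### 4.2 The Thresholded Lasso

The upper eigenvalue cannot be removed from the theorem of [23] without changing the estimator.

**Proposition 4.2.** *Let $k\ge1$, $n=p\ge s\ge2k$ and $1\le\theta\le\sqrt{(s-k)/k}$. There are a design for which all eigenvalues of $\Phi^T\Phi$ lie in $[1/6,4\theta]$, and an $s$-sparse $\beta$ with $s_0\le2k$, with the following property. With probability at least $1-(\sqrt{\pi\log p}\,p^a)^{-1}$, for every $\lambda_n\ge2\sqrt{1+a}\,\lambda\sigma$ and every positive threshold, the Thresholded Lasso returns zero and*
$$\|\hat\beta-\beta\|_2^2\ge\theta s_0\lambda^2\sigma^2/8 .$$

If $p\ge s^2$ in this example, Theorem 2.2 with $m=p$ has loss $O(s_0\lambda^2\sigma^2)$.

### 4.3 Polynomial-time estimators

In the problem $\mathrm{BPC}(n,q,k,\ell)$ one observes an $n\times q$ binary matrix. Under $H_0$ its entries are independent fair bits. Under $H_1$, uniformly random sets of $k$ rows and $\ell$ columns are drawn, and the corresponding submatrix is overwritten with ones.

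The *bipartite planted clique conjecture* [5, Section 2] concerns the case where $n$ and $q$ are polynomially related, $k=o(\sqrt n)$ and $\ell=o(\sqrt q)$. It asserts that no randomized polynomial-time test then distinguishes the hypotheses. We need only that the sum of the two error probabilities cannot tend to zero. As is customary, algorithms may use real arithmetic and draw Gaussian variables.

Let $\mathcal P(s,k,m,\Lambda)$ be the set of instances of (1) such that $n\le p$, $s^3\le p\le2s^3$,
$$\Lambda_{\min}(m)\ge1/128,\qquad K(s,4)\le16,\qquad \Lambda_{\max}(s)\le\Lambda,$$
and $\beta$ is $s$-sparse with $1\le s_0\le2k$. For $m\ge s$, the estimator of Theorem 2.2 with $a=0$ has loss at most $CG(k)k\lambda^2\sigma^2$ on this class, with probability tending to one as $s\to\infty$.

**Theorem 4.3 (The factor $G$ is unavoidable).** *There is an absolute constant $c>0$ with the following property. Let $s\to\infty$, and let $k$, $m\ge s$ and $\Lambda$ depend on $s$ in such a way that $G(k)/\log^2s\to\infty$. Suppose that a randomized polynomial-time estimator, given $(X,Y,\sigma,s,k,m,\Lambda)$, satisfies*
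$$\|\hat\beta-\beta\|_2^2\le c\,\frac{G(k)}{\log^2s}\,k\lambda^2\sigma^2\tag{7}$$
*with probability at least $1-\delta_0$ on every instance in $\mathcal P(s,k,m,\Lambda)$. Then there is a randomized polynomial-time test for $\mathrm{BPC}(n,q,k,\ell)$ whose error probabilities sum to at most $\delta_0+o(1)$, along a sequence with $n,q$ polynomially related, $k=o(\sqrt n)$ and $\ell=o(\sqrt q)$.*

Take $\Lambda=s$, so that nothing is assumed about the upper eigenvalue. We have
$$\min\{\sqrt{s/k},\,sk/m\}\le(s^2/m)^{1/3},$$
with equality at $k=(m^2/s)^{1/3}$. Under the conjecture, the worst-case price of polynomial time is therefore $1\vee(s^2/m)^{1/3}$, up to a factor $\log^2s$. In particular, an efficient oracle inequality for all $s$-sparse vectors is available when $s=O(\sqrt m)$, and is impossible when $m^{1/2+\varepsilon}\le s\le m$.

## 5 Proofs

### 5.1 Proofs of Lemmas 3.1 and 3.2

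For Lemma 3.1, put $L=\|v_{A^c}\|_1$. The claim is immediate if $L=0$. Otherwise draw $j_1,\dots,j_d$ independently from $A^c$, with probabilities $|v_j|/L$, and set
$$v'=v_A+\frac Ld\sum_{i=1}^d\operatorname{sign}(v_{j_i})\,e_{j_i}.$$
Then $v'$ is $m$-sparse and $\mathbb Ev'=v$. Since the columns of $\Phi$ are unit vectors, Jensen's inequality and a variance computation give
$$\kappa\|v\|_2^2\le\kappa\,\mathbb E\|v'\|_2^2\le\mathbb E\|\Phi v'\|_2^2\le\|\Phi v\|_2^2+L^2/d .$$

For Lemma 3.2, if $|A|=m$ take $z=\sqrt\kappa\,\Phi_A(\Phi_A^T\Phi_A)^{-1}w$. Otherwise let $d=m-|A|$, and give $\mathbb R^n\times\mathbb R^{A^c}$ the norm $(\|x\|_2^2+\|x'\|_1^2/d)^{1/2}$. By Lemma 3.1, the map
$$(\Phi v,v_{A^c})\mapsto\sqrt\kappa\,\langle w,v_A\rangle$$
is a well-defined linear functional of norm at most one on a subspace. The Hahn–Banach theorem gives $(z,z')$ with $\|z\|_2^2+d\|z'\|_\infty^2\le1$ such that
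$$\sqrt\kappa\,\langle w,v_A\rangle=\langle z,\Phi v\rangle+\langle z',v_{A^c}\rangle\qquad\text{for all }v .$$
Hence $(\Phi^Tz)_A=\sqrt\kappa\,w$ and $(\Phi^Tz)_{A^c}=-z'$. ∎

### 5.2 Proof of Theorem 2.1

**The noise.** There are at most $(5ep/k)^k\le e^{3\varphi(k)}$ pairs $(A,w)$ with $|A|=k$. For each of them,
$$\mathbb P\big(|\langle z_{A,w},\xi\rangle|>\nu(k)\big)\le e^{-(4+a)\varphi(k)}.$$
Moreover $e^{-\varphi(k)}\le(k/ep)^k\le ke^{-k}/p$, and $\sum_{k\ge1}ke^{-k}<1$. So with probability at least $1-p^{-1-a}$,
$$|\langle z_{A,w},\xi\rangle|\le\nu(|A|)\qquad\text{for all }A,w .\tag{8}$$
We work on this event.

**The tail.** Fix $0\le k\le s$. Let $T$ index the $k$ largest entries of $\beta$, and put $u=\beta_{>k}$. Consider a nonempty $A\supset T$ with $|A|\le k+s$, and let $z=z_{A,w}$. Since $2s-|A|\ge s-k$, (4) gives
$$|\langle z,\Phi u\rangle|\le\sqrt\kappa\,\|u_A\|_2+\|u_{A^c}\|_1/\sqrt{s-k}.$$
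Also $|\langle z,\Phi u\rangle|\le\|\Phi u\|_2$, because $\|z\|_2\le1$. As $\kappa\le1$, we obtain
$$|\langle z,\Phi u\rangle|\le B_k .\tag{9}$$

Now $y-\Phi\beta_T=\Phi u+\xi$, so (8) and (9) imply $\Delta(T,\beta_T)\le B_k$. Put $M=\max\{B_k,2\tau\sqrt{\varphi(k)}\}$. The definition of $(I,\hat\beta)$ yields
$$\Delta(I,\hat\beta)\le M,\qquad 2\tau\sqrt{\varphi(|I|)}\le M .\tag{10}$$

**The error.** Let $h=\beta_T-\hat\beta$, and assume $h\ne0$. The set $A=I\cup T$ contains the support of $h$. It satisfies both $|A|\le k+s$ and $|A|\le|I|+s$. Thus (9) applies to it, and it occurs in the maximum defining $\Delta(I,\hat\beta)$.

Choose $w\in N_A$ with $\langle w,h\rangle\ge\|h\|_2/2$, and let $z=z_{A,w}$. Since $y-\Phi\hat\beta=\Phi h+\Phi u+\xi$,
$$\tfrac12\sqrt\kappa\,\|h\|_2\le\langle z,\Phi h\rangle\le\langle z,y-\Phi\hat\beta\rangle+B_k+\nu(|A|)\le2M+2\nu(|A|).$$
By subadditivity and (10),
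$$\nu(|A|)^2\le2(4+a)\tau^2\big(\varphi(|I|)+\varphi(k)\big)\le(4+a)M^2 .$$
Hence $\sqrt\kappa\,\|h\|_2\le4(1+\sqrt{4+a})M$. The triangle inequality proves (c).

If $\beta$ is $s$-sparse, then $u$ has at most $s-k$ nonzero entries. So $B_k\le2\|u\|_2$, and $M^2\le4(\|u\|_2^2+\tau^2\varphi(k))$. Part (b) follows from (10) and (c), because $(9+8\sqrt{4+a})^2\le C_a$.

Finally, $\tau^2\varphi_1(k)=k\lambda^2\sigma^2$. For $\varphi=\varphi_1$ the right side of (b) therefore equals $R(\beta)\le s_0\lambda^2\sigma^2$. This gives (a). ∎

### 5.3 Proof of Lemma 3.3

Write $k=s_0$, $T=T_0$, $u=\beta_{T^c}$, $h=\beta_{\rm init}-\beta_T$ and $\delta=\beta_{\rm init}-\beta$. By (2),
$$\|u\|_2\le\lambda_n\sqrt k/2,\qquad \|u\|_1\le\lambda_n\sqrt{sk}/2 .$$
The optimality conditions for the Lasso give, for every $b$,
$$\langle\Phi(\beta_{\rm init}-b),\Phi\beta_{\rm init}-y\rangle\le\lambda_n(\|b\|_1-\|\beta_{\rm init}\|_1).$$
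Take $b=\beta_T$ and use $2\langle\Phi h,\Phi u\rangle\le\|\Phi h\|_2^2+\|\Phi u\|_2^2$. Then take $b=\beta$. With the bound on $\Phi^T\xi$, we get
$$\|\Phi h\|_2^2+\lambda_n\|h_{T^c}\|_1\le3\lambda_n\|h_T\|_1+\|\Phi u\|_2^2,$$
$$2\|\Phi\delta\|_2^2+\lambda_n\|\delta_{T^c}\|_1\le3\lambda_n\|\delta_T\|_1+4\lambda_n\|u\|_1 .$$
Consequently, the inequality
$$\|\Phi v\|_2^2+\lambda_n\|v_{T^c}\|_1\le3\lambda_n\|v_T\|_1+\lambda_n^2E\tag{11}$$
holds for $(v,E)=(h,2\Lambda k)$ and for $(v,E)=(\delta,2\sqrt{sk})$. For either pair there are two cases.

**Case 1: $\lambda_nE\le\|v_T\|_1$.** Let $J$ index the $k$ largest entries of $v$. By (11), $\|v_{J^c}\|_1\le4\|v_J\|_1$, and
$$\|\Phi v\|_2^2\le4\lambda_n\sqrt k\,\|v_J\|_2\le4K\lambda_n\sqrt k\,\|\Phi v\|_2 .$$
Thus $\|v_J\|_2\le4K^2\lambda_n\sqrt k$. Also $\|v_{J^c}\|_2^2\le\|v_{J^c}\|_1\|v_J\|_1/k\le4\|v_J\|_2^2$. Therefore
$$\|v\|_1\le20K^2\lambda_nk,\qquad \|v\|_2^2\le80K^4\lambda_n^2k .$$

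**Case 2: $\lambda_nE>\|v_T\|_1$.** Now (11) gives $\|\Phi v\|_2^2\le4\lambda_n^2E$ and $\|v\|_1\le5\lambda_nE$. By Lemma 3.1 with $A=\emptyset$,
$$\|v\|_2^2\le\lambda_n^2(4E+25E^2/m)/\kappa .$$

Taking $v=\delta$ proves the $\ell_1$ bound, since $k\le s$ and $K\ge1$. For the $\ell_2$ bound, use the pair with $E=2\Gamma_k$. Since $h=\delta+u$, we have for either choice of $v$
$$\|h\|_2^2\le2\|v\|_2^2+2\|u\|_2^2\le r(k)^2 .\qquad∎$$

### 5.4 Proof of Theorem 2.2

By Lemma 3.2 with $A=\{j\}$, the program defining $z_j$ is feasible and $\|z_j\|_2\le1$. The Gaussian tail bound shows that, with the stated probability,
$$\|\Phi^T\xi\|_\infty\le\lambda_n/2,\qquad \max_j|\langle z_j,\xi\rangle|\le\lambda_n/2 .$$
With $\delta=\beta_{\rm init}-\beta$, we have
$$\sqrt\kappa\,(\tilde\beta_j-\beta_j)=\langle z_j,\xi\rangle-\sum_{l\ne j}\langle z_j,\Phi_l\rangle\delta_l .$$
Lemma 3.3 and (2) then give
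$$\|\tilde\beta-\beta_{T_0}\|_\infty\le\kappa^{-1/2}\Big(\frac{\lambda_n}2+\frac{\|\delta\|_1}{\sqrt{m-1}}\Big)+\lambda\sigma\le t(s_0).$$
So $b=\beta_{T_0}$ satisfies both constraints of Step 3 at $k=s_0$. The procedure therefore stops at some $k\le s_0$, and $|I|\le s_0$.

Since $r$ and $t$ are nondecreasing, the vector $\hat\beta-\beta_{T_0}$ has $\ell_2$ norm at most $2r(s_0)$ and $\ell_\infty$ norm at most $2t(s_0)$. It is also $2s_0$-sparse. Hence
$$\|\hat\beta-\beta\|_2\le2\min\{r(s_0),\sqrt{2s_0}\,t(s_0)\}+\lambda\sigma\sqrt{s_0},$$
which proves (5). If $m\ge s$, then $g^2s_0/m\le1\le g$, and (6) follows.

It remains to implement Step 3. Fix $k$, and let $c_j$ be the point of the interval $[\tilde\beta_j-t(k),\tilde\beta_j+t(k)]$ nearest to $\beta_{{\rm init},j}$. If the interval contains zero, give $j$ the score $\beta_{{\rm init},j}^2-(\beta_{{\rm init},j}-c_j)^2\ge0$. Otherwise give it the score $+\infty$.

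If more than $k$ scores are infinite, this $k$ is infeasible. Otherwise keep $c_j$ on the $k$ coordinates of largest score, and set the rest to zero. The resulting vector minimizes $\|b-\beta_{\rm init}\|_2$ among $k$-sparse vectors satisfying the $\ell_\infty$ constraint, so only this vector needs to be checked. ∎

### 5.5 Proof of Proposition 4.1

Put $\rho^2=1/(11\kappa s)$, so that $\rho^2\le1/2$ and $\rho^2s\ge1$. Let
$$\Phi_1=e_1,\qquad \Phi_j=\rho e_1+\sqrt{1-\rho^2}\,e_j\quad(j\ge2).$$
For a $2s$-sparse $v=(v_1,v')$,
$$\|\Phi v\|_2^2=\Big(v_1+\rho\sum_{j\ge2}v_j\Big)^2+(1-\rho^2)\|v'\|_2^2 .$$
Hence $\|v'\|_2\le\sqrt2\|\Phi v\|_2$ and $|v_1|\le(1+2\rho\sqrt s)\|\Phi v\|_2$. It follows that $\|v\|_2^2\le11\rho^2s\|\Phi v\|_2^2$, that is, $\Lambda_{\min}(2s)\ge\kappa$.

Compare $\beta^0=\rho s\tau e_1$ with $\beta^S=\tau1_S$, where $S$ is a uniform $s$-subset of $\{2,\dots,p\}$. We have $\Phi(\beta^S-\beta^0)=\tau\sqrt{1-\rho^2}\,1_S$. Let $S'$ be an independent copy of $S$. The $\chi^2$ divergence of the mixture over $S$ from the law under $\beta^0$ satisfies
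$$1+\chi^2\le\mathbb Ee^{|S\cap S'|}\le\Big(1+\frac{(e-1)s}{p-1}\Big)^s\le1.09 .$$
The middle step is the usual comparison of hypergeometric and binomial moment generating functions. The total variation distance is thus at most $0.15$.

The first coordinates of $\beta^0$ and $\beta^S$ differ by $\rho s\tau$. So, under $\beta^0$ or under some $\beta^S$, the squared loss is at least $\rho^2s^2\tau^2/4=s\tau^2/(44\kappa)$ with probability at least $0.4$. For each of these vectors, $\sum_j\min(\beta_j^2,\lambda^2\sigma^2/\kappa)\le s\tau^2$, because $s\ge2\kappa^{-1}\log p$. ∎

### 5.6 Proof of Proposition 4.2

Let $v=1_{[k]}/\sqrt k$ and $w=1_{[s]\setminus[k]}/\sqrt{s-k}$. Define
$$\Sigma=I_p+\sqrt\theta\,(vw^T+wv^T)+2\theta\,ww^T .$$
On the span of $v$ and $w$, this matrix has determinant $1+\theta$ and trace $2+2\theta$. So its eigenvalues lie in $[1/2,4\theta]$. Its diagonal part $D$ has entries in $[1,3]$.

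Choose $\Phi$ with $\Phi^T\Phi=D^{-1/2}\Sigma D^{-1/2}$. Its columns are unit vectors and the eigenvalue bounds hold. Set
$$\beta=\eta D^{1/2}\big(-v+w/\sqrt\theta\big),\qquad \eta^2=\theta k\lambda^2\sigma^2/4 .$$
Then $R(\beta)\le k\lambda^2\sigma^2+3\eta^2/\theta\le2k\lambda^2\sigma^2$, so $s_0\le2k$.

Since $\Sigma(-v+w/\sqrt\theta)=(1+\theta)w/\sqrt\theta$,
$$\|\Phi^T\Phi\beta\|_\infty\le2\eta\sqrt{\theta/(s-k)}\le\lambda\sigma .$$
With the stated probability, $\|\Phi^T\xi\|_\infty\le\sqrt{1+a}\,\lambda\sigma$. On that event $\|\Phi^Ty\|_\infty\le\lambda_n$, so the unique Lasso solution is zero and the selected model is empty. The loss is $\|\beta\|_2^2\ge\eta^2\ge\theta s_0\lambda^2\sigma^2/8$. ∎

### 5.7 Proof of Theorem 4.3

We build a regression in which the planted rows are the significant variables and the planted columns carry the weak coefficients. Throughout, $s$ is large.

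**Parameters.** Write $G=G(k)$ and $L=\log s$. With $A_0=5\cdot10^6$, set
$$n=\lceil A_0skL/G\rceil,\qquad q=s^3,\qquad \ell=s-k,\qquad p=n+q .$$
The definition of $G$ gives $k\le s/G^2$ and $k\ge Gm/s\ge G$. It also gives $A_0mL\le n\le q$ and $k^2/n\le1/G$. Thus $n$ and $q$ are polynomially related, $k=o(\sqrt n)$, and $s/2\le\ell=o(\sqrt q)$. Moreover $3L\le\log p\le4L$.

With $c_1=1/20000$, put
$$\mu=\frac1{12\sqrt L},\qquad \alpha=\frac\mu{\sqrt3},\qquad \omega^2=\frac{c_1k^3s}{n^2},\qquad \rho=\frac{\alpha\sqrt k}{2\sqrt n},\qquad \gamma=\frac{\omega\alpha}{2\sqrt n}.$$
Then $\omega\le1$ and $\gamma\le\rho=o(1)$. The quantity $\rho^2\ell$ is of order $G/L^2$, and so tends to infinity. Define
$$V=1+(\rho^2+\gamma^2)\ell\in[\rho^2\ell,3\rho^2\ell],\qquad \sigma^2=1-\gamma^2\ell/V\in[1/2,1].$$
Under $H_1$, let $T$ be the set of planted rows and $S$ the set of planted columns. We condition on them.

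**Step 1: passing to Gaussian matrices.** Let $f_x$ be the density of $N(x,1)$. Replace each one in the input by a draw from $f_{2\mu}$. Replace each zero by a draw from the density proportional to $(2f_0-f_{2\mu})_+$, obtained by rejection sampling from $f_0$. A fair bit is then mapped to a law whose total variation distance from $N(0,1)$ is at most
$$\int(f_{2\mu}-2f_0)_+\le\mathbb P\Big(N(0,1)>\frac{\log2}{2\mu}-\mu\Big)\le e^{-8L}.$$
There are at most $e^{6L}$ entries. Up to an error $o(1)$ in total variation, we therefore have a standard Gaussian matrix under $H_0$, and such a matrix plus $2\mu1_T1_S^T$ under $H_1$.

Adjoin three independent standard Gaussian matrices, and mix the four by a normalized $4\times4$ Hadamard matrix whose first column is positive. This gives independent matrices $M_1,\dots,M_4$ with standard Gaussian noise. Each has mean zero under $H_0$ and mean $\mu1_T1_S^T$ under $H_1$.

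**Step 2: the regression.** Perform the following construction for each $i\in[n]$. Draw independently a Haar orthogonal $n\times n$ matrix $U$, standard Gaussian vectors $g,Y\in\mathbb R^n$ and $g'\in\mathbb R^q$, and standard Gaussian $n\times q$ matrices $Z',Z''$. Let $x_i\in\mathbb R^q$ be the $i$th row of $M_3$, and put
$$e=\frac Y{\|Y\|_2},\qquad \vartheta=1\wedge\frac{\|g\|_2}{2\sqrt n},\qquad \vartheta'=1\wedge\frac{\omega\|Y\|_2}{2\sqrt n}.$$
Define
$$M_2'=U\big(\vartheta M_2+\sqrt{1-\vartheta^2}\,Z'\big),$$
$$M_3'=e\big(\vartheta'x_i+\sqrt{1-\vartheta'^2}\,g'\big)^T+(I_n-ee^T)Z'',$$
$$W=(M_1+M_2'+M_3')/\sqrt3 .$$
Let $D$ be diagonal with entries $\|W_j\|_2/\sqrt n$, where $W_j$ is the $j$th column of $W$. The design is $X=[\sqrt nI_n,\ WD^{-1}]$, and the response is $Y$.

Suppose that $H_1$ holds and $i\in T$. Given $(U,g,Y)$, the noise parts of $M_1,M_2',M_3'$ are independent standard Gaussian matrices. The vector $\zeta=\|g\|_2U1_T/\sqrt k$ has law $N(0,I_n)$. The truncations in $\vartheta$ and $\vartheta'$ are active with probability $o(1)$. Up to this error, we may therefore assume that
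$$W=Z+(\alpha1_T+\rho\zeta+\gamma Y)1_S^T,\tag{12}$$
with $Z,\zeta,Y$ independent and standard Gaussian.

Write $W=W^0+\alpha1_T1_S^T$. The rows of $(W^0,Y)$ are independent centered Gaussian vectors. A row of $W^0$ has covariance
$$\Sigma=I_q+(\rho^2+\gamma^2)1_S1_S^T,$$
and its covariance with the corresponding response is $\gamma1_S$. Since $\Sigma1_S=V1_S$, Gaussian conditioning gives $Y=(\gamma/V)W^01_S+\epsilon$, where $\epsilon\sim N(0,\sigma^2I_n)$ is independent of $W$.

Conditionally on $W$, model (1) thus holds exactly, with the $s$-sparse vector
$$\beta=\Big(-b1_T,\ \frac\gamma VD1_S\Big),\qquad b=\frac{\gamma\alpha\ell}{V\sqrt n}\ge\frac{2\omega}{3k}.\tag{13}$$

**Step 3: the design conditions.** We use the following fact [9, Theorem II.13]. For $N\ge d$, all singular values of an $N\times d$ standard Gaussian matrix lie in $[\sqrt N-\sqrt d-t,\sqrt N+\sqrt d+t]$, except with probability $2e^{-t^2/2}$.

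Let $m'=6400m$. Apply this fact with $t=\sqrt n/4$ to each whitened submatrix of $W^0$ obtained by keeping $m'$ columns and deleting at most $2m'$ rows. There are at most $e^{10m'L}\le e^{n/64}$ such submatrices. Write $\|x\|_\Sigma^2=x^T\Sigma x$. With probability $1-o(1)$, for all $m'$-sparse $x$ and all row sets $F$ with $|F|\le2m'$,
$$\tfrac12\sqrt n\,\|x\|_\Sigma\le\|(W^0x)_{F^c}\|_2\le\tfrac32\sqrt n\,\|x\|_\Sigma .$$
Also $\alpha\sqrt k\,|\langle1_S,x\rangle|=2\sqrt n\,\rho\,|\langle1_S,x\rangle|\le2\sqrt n\,\|x\|_\Sigma$. Hence $\|Wx\|_2\le\frac72\sqrt n\,\|x\|_\Sigma$. In particular, the diagonal entries of $D$ lie in $[1/2,4]$.

Let $v=(x_0,Dx)\in\mathbb R^n\times\mathbb R^q$ be $m'$-sparse, so that $\Phi v=x_0+Wx/\sqrt n$. Deleting the rows $F=T\cup\operatorname{supp}(x_0)$ shows that $\|x\|_2\le\|x\|_\Sigma\le2\|\Phi v\|_2$. Consequently
$$\|x_0\|_2\le\|\Phi v\|_2+\tfrac72\|x\|_\Sigma\le8\|\Phi v\|_2 .$$
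Thus $\|v\|_2^2\le128\|\Phi v\|_2^2$, that is, $\Lambda_{\min}(m')\ge1/128$.

Next, let $v$ be any vector with $\|v_{J^c}\|_1\le4\|v_J\|_1$ for some $|J|\le s$. Lemma 3.1 gives
$$\frac{\|v_J\|_2^2}{128}\le\|\Phi v\|_2^2+\frac{25s}{m'}\|v_J\|_2^2\le\|\Phi v\|_2^2+\frac{\|v_J\|_2^2}{256}.$$
So $K(s,4)\le16$.

Finally, $\|x\|_\Sigma\le2\sqrt V\|Dx\|_2$. This gives $\Lambda_{\max}(s)\le1+49V\le150\rho^2\ell\le G\le\Lambda$.

**Step 4: the size of the coefficients.** On the same event, the second block of $\beta$ has squared norm at most
$$\frac{16\gamma^2\ell}{V^2}\le\frac{16\gamma^2}{\rho^4\ell}=\frac{64\omega^2n}{\alpha^2k^2\ell}\le\frac{3kL}{n}\le k\lambda^2\sigma^2 .$$
So $s_0\le2k$, and the instance belongs to $\mathcal P(s,k,m,\Lambda)$.

For the first block, use (13), $ks/n\ge G/(2A_0L)$ and $\lambda^2\sigma^2\le8L/n$. These give
$$\frac{kb^2}4\ge\frac{c_1k^2s}{9n^2}\ge\frac{c_1}{144A_0}\,\frac G{L^2}\,k\lambda^2\sigma^2 .$$
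Take $c=c_1/(144A_0)$. Then (7) implies $\|\hat\beta-\beta\|_2^2\le kb^2/4$.

Let $\hat T_i\subset[n]$ index the $k$ smallest, with sign, of the first $n$ coordinates of $\hat\beta$. Pair each $j\in T\setminus\hat T_i$ with a distinct $j'\in\hat T_i\setminus T$. Since $\hat\beta_{j'}\le\hat\beta_j$, each pair contributes
$$(\hat\beta_j+b)^2+\hat\beta_{j'}^2\ge b^2/2$$
to the loss. Hence $|\hat T_i\cap T|\ge k/2$ whenever (7) holds.

**Step 5: the test.** Run the estimator for every $i\in[n]$, stopping it after its polynomial time bound. If it gives no output, take $\hat T_i$ to be an arbitrary $k$-set. Reject $H_0$ if, for some $i\in[n]$ and $j\in[q]$,
$$\sum_{l\in\hat T_i}(M_4)_{lj}\ge\mu k/4 .$$
The matrix $M_4$ is independent of all the sets $\hat T_i$. Under $H_0$, the rejection probability is therefore at most $nq\,e^{-\mu^2k/32}+o(1)$. This tends to zero because $\mu^2k\ge G/(144L)$ and $G/L^2\to\infty$.

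Under $H_1$, fix $i\in T$ and $j\in S$. With probability at least $1-\delta_0-o(1)$ we have $|\hat T_i\cap T|\ge k/2$. The displayed sum is then Gaussian with variance $k$ and mean at least $\mu k/2$. It exceeds $\mu k/4$ with probability $1-o(1)$. The two error probabilities thus sum to at most $\delta_0+o(1)$. ∎

## 6 Conclusion

For normalized designs, the sparse oracle inequalities hold as soon as $s$-sparse vectors are identifiable, with a constant of the optimal order $1/\Lambda_{\min}(2s)$. In polynomial time one pays the factor $G(s_0)$, and under the bipartite planted clique conjecture this factor is necessary up to $\log^2s$. We have not closed that logarithmic gap, and we do not claim that the powers of $K$ and $\kappa$ in Theorem 2.2 are optimal. Both estimators adapt to $s_0$, but they take $\sigma$, an upper bound on $s$, and bounds on the design constants as inputs.
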